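\documentclass[oneside,reqno,a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\clA}{\mathcal{A}}
\newcommand{\clT}{\mathcal{T}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fdmod}{mod}

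\title{Nakayama functors on abelian subcategories without triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nkansah's theorem that approximating a Serre functor yields an equivalence between the projective and the injective objects of a proper abelian subcategory. The proof uses one cokernel and Yoneda's Lemma. It needs no triangulation, so the theorem holds for any full abelian subcategory admitting the approximations. The results on dualising \(k\)-varieties, length categories and Auslander-Reiten sequences follow in the same generality.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Over a finite dimensional algebra of finite global dimension, the Serre functor of the bounded derived category carries projective modules to injective modules \cite[I.4.6]{Hap88}. For other abelian subcategories \(\clA\) of a triangulated category \(\clT\), the Serre functor can move a projective object out of \(\clA\). Nkansah \cite{Nka26} showed that approximating the resulting object by one in \(\clA\) still gives an equivalence between projectives and injectives. He assumes that \(\clA\) is a proper abelian subcategory in the sense of J{\o}rgensen \cite{Jor22}, that it is closed under extensions, and that \(\clT(\clA,\Sigma^{-1}\clA)=0\). The purpose of this paper is to give a simpler proof, in which none of these three assumptions is used.

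\begin{defn}[\cite{BK89}]
A \textit{Serre functor} on a Hom-finite \(k\)-linear category \(\clT\) is a \(k\)-linear autoequivalence \(\bbS\) equipped with isomorphisms \(\clT(X,Y)\cong\D\clT(Y,\bbS X)\), natural in \(X\) and \(Y\), where \(\D=\Hom_k(-,k)\).
\end{defn}

\begin{defn}
Let \(\clA\) be a full subcategory of \(\clT\), and consider a morphism \(N\xrightarrow{\alpha}T\) with \(N\) in \(\clA\).
\begin{itemize}
\item \(\alpha\) is an \textit{\(\clA\)-precover} if \(\clT(X,N)\xrightarrow{\clT(X,\alpha)}\clT(X,T)\) is surjective for all \(X\) in \(\clA\). It is a \textit{strong \(\clA\)-cover} if these maps are bijective.
\item \(\alpha\) is \textit{right minimal} if the equation \(\alpha e=\alpha\) forces \(e\in\End(N)\) to be invertible.
\item \(\alpha\) is an \textit{\(\clA\)-cover} if it is a right minimal \(\clA\)-precover.
\end{itemize}
Reversing the arrows defines \textit{\(\clA\)-envelopes} and \textit{strong \(\clA\)-envelopes}.
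\end{defn}

\begin{ex}
Let \(\Lambda\) be the path algebra of the linearly oriented quiver \(A_3\), let \(\clT=\mathcal{D}^b(\fdmod\Lambda)\) and let \(\clA=\fdmod(\Lambda/\rad^2\Lambda)\). As \(\clA\) has only five indecomposable objects up to isomorphism, all objects of \(\clT\) have \(\clA\)-covers and \(\clA\)-envelopes. The indecomposable \(\Lambda\)-module of length three lies outside \(\clA\), although its radical and its top lie inside. Thus \(\clA\) is not closed under extensions. The results below apply to it, while those of \cite{Nka26} do not.
\end{ex}

\subsection{Main results}

We work under the following hypotheses.

\begin{setup}\label{setup}
Let \(\clT\) be a Hom-finite \(k\)-linear category with a Serre functor \(\bbS\), and let \(\clA\) be a full additive subcategory which is an abelian category. Suppose we are given:
\begin{itemize}
\item an \(\clA\)-cover \(\nu P\xrightarrow{\alpha_P}\bbS P\) for every projective object \(P\) of \(\clA\);
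\item an \(\clA\)-envelope \(\bbS^{-1}I\xrightarrow{\beta_I}\nu^-I\) for every injective object \(I\) of \(\clA\).
\end{itemize}
\end{setup}

The setup of \cite{Nka26} is the special case in which \(\clT\) is Krull-Schmidt and triangulated and \(\clA\) satisfies the three assumptions above. Our first result therefore contains \cite[Theorem~A]{Nka26}.

\begin{ThmIntro}[Theorem~\ref{thm:nakayama}]\label{A}
In Setup~\ref{setup}, the assignments \(P\mapsto\nu P\) and \(I\mapsto\nu^-I\) extend to mutually quasi-inverse additive functors \(\Proj\clA\xrightarrow{\nu}\Inj\clA\) and \(\Inj\clA\xrightarrow{\nu^-}\Proj\clA\) for which \(\alpha_P\) is natural in \(P\) and \(\beta_I\) is natural in \(I\).
\end{ThmIntro}

The complete proof consists of Lemma~\ref{lem:key} and the proof of Theorem~\ref{thm:nakayama}. It rests on the observation that, for \(P\) projective, the restriction of \(\clT(-,\bbS P)\) to \(\clA\) is the exact functor \(\D\clA(P,-)\). This makes the cover \(\alpha_P\) strong. Then \(\nu P\) represents an exact functor, so it is injective, and the equivalence reduces to \(\D\D\cong 1\).

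For comparison, \cite[Section~3.1]{Nka26} shows that \(\alpha_P\) is strong by treating monomorphisms and general morphisms in turn, using two triangles and Dyer's theorem \cite{Dye05}. Injectivity of \(\nu P\) is proved separately, from Dyer's theorem and the Triangulated Wakamatsu's Lemma \cite{Jor09}. A third argument, comparing two strong covers, gives the equivalence.

The other main theorems of \cite{Nka26} also hold in Setup~\ref{setup}.

\begin{ThmIntro}[Theorems~\ref{thm:dualising} and~\ref{thm:length}]\label{B}
In Setup~\ref{setup}, the following hold:
\begin{itemize}
\item[1.] If \(\clA\) is essentially small, with enough projectives and enough injectives, then it is a dualising \(k\)-variety.
\item[2.] If all objects of \(\clA\) have finite length, then having enough projectives is equivalent to having enough injectives.
\end{itemize}
\end{ThmIntro}

\begin{ThmIntro}[Theorems~\ref{thm:tau} and~\ref{thm:AR}]\label{C}
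In Setup~\ref{setup}, suppose that \(\clA\) has projective covers and injective envelopes. Then the Auslander-Reiten translates \(\tau\) and \(\tau^-\) give inverse bijections between the isomorphism classes of indecomposable non-projective objects \(C\) and those of indecomposable non-injective objects \(B\). For all such objects there are Auslander-Reiten sequences
\[
0\to\tau C\to E\to C\to 0\qquad\text{and}\qquad 0\to B\to E'\to\tau^-B\to 0.
\]
\end{ThmIntro}

\begin{rem}
Several of our ingredients are known. Nkansah already uses right minimality to split a cokernel, in the monomorphism case of his argument. He also records, after his theorem, that \(\nu P\) represents \(\D\clA(P,-)\), and credits work of Gao, K\"ulshammer, Kvamme and Psaroudakis with inspiring this viewpoint. Once representability is available, injectivity and the equivalence are formal; see Reiten and Van den Bergh \cite[Section~I.1]{RV02}, Chen \cite[Section~3 and Appendix]{Che11} and Liu and Niu \cite[Section~5]{LN22}. Our contribution is to obtain representability first, directly from the cover and without the triangulation. The argument is in the spirit of Freyd's adjoint functor theorem \cite{Fre64}.

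We claim no new method for Theorems~\ref{B} and~\ref{C}. Theorem~\ref{thm:dualising} is proved as in \cite{Nka26}. Section~\ref{sec:AR} adapts classical arguments for modules, see \cite{Gab80} and \cite[Chapters~IV and~V]{ARS95}. Lin and Liu \cite{LL25} derive translates and Auslander-Reiten sequences from a given Nakayama functor in a more general setting.
\end{rem}

\subsection{Some standard results}

Neither of the two facts below is needed for Theorem~\ref{A}. A functor is \textit{finitely presented} if it is the cokernel of a morphism between representable functors.

\begin{lem*}[{\cite{Aus66}; see also \cite[Lemma~2.1]{Che11}}]
On an essentially small abelian category, the kernel of a morphism between finitely presented additive functors is finitely presented.
\end{lem*}

A \textit{projective cover} is a right minimal epimorphism from a projective object. A projective presentation \(P_1\xrightarrow{p}P_0\xrightarrow{\pi}C\to0\) is \textit{minimal} if \(\pi\) and \(P_1\to\Ker\pi\) are projective covers. Projective covers are unique up to isomorphism and stable under finite direct sums, and any epimorphism from a projective is the sum of a projective cover and a morphism \(Q\to0\); see \cite[Section~3]{Kra15}. Applying this twice gives the following.

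\begin{lem*}
In an abelian category with projective covers, the following hold:
\begin{itemize}
\item[(M1)] Minimal projective presentations are unique up to isomorphism, and finite direct sums of them are minimal.
\item[(M2)] If \(p\) is a morphism between projectives, then \(p\cong p_{\min}\oplus(Q\xrightarrow{1}Q)\oplus(Q'\to0)\), where \(Q\) and \(Q'\) are projective and \(p_{\min}\) is a minimal presentation of \(\Coker p\).
\end{itemize}
\end{lem*}

\subsection{Global setup}

These conventions are in force from now on:
\begin{itemize}
\item \(k\) is a field and \(\clT\) is a Hom-finite \(k\)-linear category with Serre functor \(\bbS\).
\item \(\clA\) is a full additive subcategory of \(\clT\) which is abelian. Kernels, cokernels and exactness always refer to \(\clA\) itself.
\item \(\Proj\clA\) and \(\Inj\clA\) are its full subcategories of projective and of injective objects.
\item We use Serre duality in the form of the isomorphisms
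\begin{equation}\label{eq:serre}
\clT(Y,\bbS X)\cong\D\clT(X,Y)\qquad\text{and}\qquad\clT(\bbS^{-1}X,Y)\cong\D\clT(Y,X),
\end{equation}
natural in \(X\) and \(Y\). The first is the \(k\)-dual of the defining isomorphism, and the second is the defining isomorphism at \(\bbS^{-1}X\). Passing to \(\clT^{\op}\) exchanges them, so each statement below has a dual.
\end{itemize}

\section{Lemmas}

\subsection{A lemma on covers}

This lemma is the only preparation required for Theorem~\ref{thm:nakayama}.

\begin{lem}\label{lem:key}
Let \(P\) be projective and let \(I\) be injective in \(\clA\). Then the following hold:
\begin{itemize}
\item[1.] If \(N\xrightarrow{\alpha}\bbS P\) is an \(\clA\)-cover, then it is strong and \(N\) is injective in \(\clA\).
\item[2.] If \(\bbS^{-1}I\to M\) is an \(\clA\)-envelope, then it is strong and \(M\) is projective in \(\clA\).
\end{itemize}
\end{lem}

\begin{proof}
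\textit{Part 1.} By \eqref{eq:serre}, the functor \(F=\clT(-,\bbS P)|_{\clA}\) is isomorphic to \(\D\clA(P,-)\). It is exact because \(P\) is projective.

Let \(X\xrightarrow{a}N\) be a morphism in \(\clA\) with \(\alpha a=0\), and let \(N\xrightarrow{q}C\) be its cokernel. Exactness of \(F(C)\to F(N)\to F(X)\) gives \(C\xrightarrow{\gamma}\bbS P\) with \(\alpha=\gamma q\). Since \(\alpha\) is a precover, \(\gamma=\alpha r\) for some \(C\xrightarrow{r}N\). Hence \(\alpha=\alpha rq\), and \(rq\) is invertible by minimality. As \(rqa=0\), we get \(a=0\).

So \(\alpha\) is strong, that is, it induces an isomorphism \(\clA(-,N)\cong F\). In particular \(\clA(-,N)\) is exact, which says that \(N\) is injective.

\textit{Part 2.} Apply \textit{part 1} in \(\clT^{\op}\).
\end{proof}

\subsection{A lemma on presentations}

The next lemma is needed only for Theorem~\ref{thm:tau}. Call a morphism in an additive category \textit{elementary} if it is indecomposable as an object of the category of morphisms, is not invertible, and has nonzero source and target. This notion is self-dual and is preserved by equivalences.

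\begin{lem}\label{lem:pres}
Suppose \(\clA\) has projective covers, and let \(P_1\xrightarrow{p}P_0\xrightarrow{\pi}C\to0\) be a projective presentation. Then \(p\) is elementary in \(\Proj\clA\) if and only if the presentation is minimal and \(C\) is indecomposable and non-projective.
\end{lem}

\begin{proof}
\((\Rightarrow)\): Exactly one of the three summands in (M2) is nonzero. It is \(p_{\min}\), since \(p\) is not invertible and \(P_0\neq0\). So the presentation is minimal and \(C\neq0\). By (M1), a proper decomposition of \(C\) would give one of \(p\), and projectivity of \(C\) would give \(P_1=0\).

\((\Leftarrow)\): Since \(C\) is nonzero and non-projective, \(p\) is not invertible and \(P_0,P_1\neq0\). Suppose \(p=p'\oplus p''\). As \(C\) is indecomposable, one summand, say \(P_1''\xrightarrow{p''}P_0''\), has zero cokernel. Then \(\pi\) vanishes on \(P_0''\), so \(P_0''=0\) by minimality. Now \(p\) vanishes on \(P_1''\), so \(P_1''=0\) by minimality again.
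\end{proof}

\section{Nakayama functors on abelian subcategories}

\subsection{The construction and the equivalence}

\begin{thm}\label{thm:nakayama}
In Setup~\ref{setup}, there are additive functors \(\Proj\clA\xrightarrow{\nu}\Inj\clA\) and \(\Inj\clA\xrightarrow{\nu^-}\Proj\clA\), with the given values on objects, such that the squares
\[
\begin{tikzcd}
\nu P \arrow[r,"\alpha_P"] \arrow[d,"\nu p"'] & \bbS P \arrow[d,"\bbS p"]\\
\nu P' \arrow[r,"\alpha_{P'}"] & \bbS P'
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
\bbS^{-1}I \arrow[r,"\beta_I"] \arrow[d,"\bbS^{-1}i"'] & \nu^-I \arrow[d,"\nu^-i"]\\
\bbS^{-1}I' \arrow[r,"\beta_{I'}"] & \nu^-I'
\end{tikzcd}
\]
commute for all \(p\) in \(\Proj\clA\) and \(i\) in \(\Inj\clA\). These functors are mutually quasi-inverse.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:key}, each \(\nu P\) is injective and each \(\alpha_P\) is strong. Hence exactly one morphism \(\nu p\) makes the left square commute. By this uniqueness, \(p\mapsto\nu p\) respects identities, compositions and sums. The functor \(\nu^-\) is obtained dually.

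The squares say that the bijections \(\clA(X,\nu P)\cong\clT(X,\bbS P)\) and \(\clA(\nu^-I,X)\cong\clT(\bbS^{-1}I,X)\) induced by \(\alpha_P\) and \(\beta_I\) are natural in \(P\) and \(I\). Together with \eqref{eq:serre}, they give isomorphisms
\begin{equation}\label{eq:nak}
\clA(X,\nu P)\cong\D\clA(P,X)\qquad\text{and}\qquad\clA(\nu^-I,X)\cong\D\clA(X,I),
\end{equation}
natural in \(P\), in \(I\) and in the object \(X\) of \(\clA\). Consequently there are isomorphisms
\begin{align*}
\clA(\nu^-\nu P,X)&\cong\D\clA(X,\nu P)\cong\D\D\clA(P,X)\cong\clA(P,X),\\
\clA(X,\nu\nu^-I)&\cong\D\clA(\nu^-I,X)\cong\D\D\clA(X,I)\cong\clA(X,I),
\end{align*}
natural in all variables. Yoneda's Lemma yields \(\nu^-\nu\cong1\) and \(\nu\nu^-\cong1\).
\end{proof}

This completes the proof of Theorem~\ref{A}. Note that the construction of \(\nu\) used only the covers, and that of \(\nu^-\) only the envelopes. The remaining results depend on \(\clT\) only through \eqref{eq:nak}.

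\subsection{Dualising varieties and length subcategories}

Following \cite{AR74}, an essentially small \(\clA\) is a \textit{dualising \(k\)-variety} if \(\D F\) is finitely presented whenever \(F\) is a finitely presented \(k\)-linear functor on \(\clA\), of either variance.

\begin{thm}\label{thm:dualising}
In Setup~\ref{setup}, suppose \(\clA\) is essentially small and has enough projectives and enough injectives. Then \(\clA\) is a dualising \(k\)-variety.
\end{thm}

\begin{proof}
By \eqref{eq:nak}, an injective copresentation \(0\to X\to I^0\to I^1\) gives an exact sequence
\[
\clA(\nu^-I^1,-)\to\clA(\nu^-I^0,-)\to\D\clA(-,X)\to0,
\]
so \(\D\clA(-,X)\) is finitely presented for every \(X\). If \(F\) is the cokernel of \(\clA(-,Y)\to\clA(-,X)\), then \(\D F\) is the kernel of \(\D\clA(-,X)\to\D\clA(-,Y)\), and hence is finitely presented. Covariant functors are treated dually.
\end{proof}

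\begin{thm}\label{thm:length}
In Setup~\ref{setup}, suppose all objects of \(\clA\) have finite length. Then \(\clA\) has enough injectives precisely when it has enough projectives.
\end{thm}

\begin{proof}
Suppose there are enough projectives. Given \(X\), choose \(X\xrightarrow{f}I\) with \(I\) injective and with kernel \(K\) of least possible length. If \(K\neq0\), then \(\clA(P,K)\neq0\) for some projective \(P\), so \eqref{eq:nak} provides a nonzero morphism \(K\to\nu P\). Extend it to \(X\xrightarrow{g}\nu P\). The kernel of \(X\xrightarrow{(f,g)}I\oplus\nu P\) is then a proper subobject of \(K\), a contradiction. So \(f\) is a monomorphism. The converse is dual.
\end{proof}

\section{Auslander-Reiten theory in abelian subcategories}\label{sec:AR}

\subsection{The translates and their properties}

\begin{setup}\label{setup:AR}
In addition to Setup~\ref{setup}, suppose \(\clA\) has projective covers and injective envelopes.
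\end{setup}

\begin{defn}
For a minimal projective presentation \(P_1\xrightarrow{p}P_0\xrightarrow{\pi}C\to0\), put \(\tau C=\Ker\nu p\). For a minimal injective copresentation \(0\to B\to I^0\xrightarrow{i}I^1\), put \(\tau^-B=\Coker\nu^-i\). By (M1) and its dual, the isomorphism classes of \(\tau C\) and \(\tau^-B\) depend only on those of \(C\) and \(B\).
\end{defn}

\begin{thm}\label{thm:tau}
In Setup~\ref{setup:AR}, let \(C\) and \(C'\) be indecomposable. Then the following statements hold, as do their duals:
\begin{itemize}
\item[1.] \(\tau(C\oplus C')\cong\tau C\oplus\tau C'\).
\item[2.] If \(C\) is non-projective, then \(\tau C\) is indecomposable and non-injective, the copresentation \(0\to\tau C\to\nu P_1\xrightarrow{\nu p}\nu P_0\) is minimal, and \(\tau^-\tau C\cong C\).
\item[3.] \(\tau C=0\) if and only if \(C\) is projective.
\item[4.] If \(C\) and \(C'\) are non-projective, then \(\tau C\cong\tau C'\) if and only if \(C\cong C'\).
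\end{itemize}
\end{thm}

\begin{proof}
\textit{Part 1.} Use (M1) and the additivity of \(\nu\).

\textit{Part 2.} By Lemma~\ref{lem:pres}, \(p\) is elementary in \(\Proj\clA\). By Theorem~\ref{thm:nakayama}, \(\nu p\) is then elementary in \(\Inj\clA\). The dual of Lemma~\ref{lem:pres} gives all but the last claim. By minimality of the copresentation, \(\tau^-\tau C\cong\Coker\nu^-\nu p\cong\Coker p\cong C\).

\textit{Parts 3 and 4.} If \(C\) is projective, then \(P_1=0\) and so \(\tau C=0\). The rest follows from \textit{part 2}.
\end{proof}

\subsection{Auslander-Reiten sequences}

A non-split exact sequence \(0\to B\xrightarrow{m}E\xrightarrow{e}C\to0\) with indecomposable end terms is an \textit{Auslander-Reiten sequence} if all non-retractions \(X\to C\) factor through \(e\) and all non-sections \(B\to Y\) factor through \(m\). Since \(\clA\) is Hom-finite and abelian, its indecomposable objects have local endomorphism algebras.

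\begin{thm}\label{thm:AR}
In Setup~\ref{setup:AR}, the following hold:
\begin{itemize}
\item[1.] Every indecomposable non-projective \(C\) is the end term of an Auslander-Reiten sequence starting at \(\tau C\).
\item[2.] Every indecomposable non-injective \(B\) is the first term of an Auslander-Reiten sequence ending at \(\tau^-B\).
\end{itemize}
\end{thm}

\begin{proof}
\textit{Part 1.} Apply \(\D\clA(-,X)\) to the minimal presentation of \(C\). By \eqref{eq:nak}, this gives an exact sequence, natural in \(X\),
\[
\clA(X,\nu P_1)\xrightarrow{\clA(X,\nu p)}\clA(X,\nu P_0)\xrightarrow{\varphi_X}\D\clA(C,X)\to0.
\]
Choose a nonzero linear form \(\lambda\) on \(\End(C)\) which vanishes on the radical, and choose \(C\xrightarrow{h}\nu P_0\) with \(\varphi_C(h)=\lambda\). For a morphism \(X\xrightarrow{f}C\), naturality shows that \(\varphi_X(hf)\) is the form \(g\mapsto\lambda(fg)\). If \(f\) is a retraction, then \(fg\) runs through all of \(\End(C)\), and otherwise it stays in the radical. Hence \(hf\) factors through \(\nu p\) if and only if \(f\) is not a retraction.

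Form the pullback of \(\nu p\) along \(h\):
\[
\begin{tikzcd}
0\arrow[r] & \tau C\arrow[r,"m"]\arrow[d,equal] & E\arrow[r,"e"]\arrow[d] & C\arrow[d,"h"]\\
0\arrow[r] & \tau C\arrow[r] & \nu P_1\arrow[r,"\nu p"] & \nu P_0.
\end{tikzcd}
\]
The morphisms which factor through \(e\) are exactly the non-retractions ending in \(C\). These include the epimorphism \(\pi\), as \(C\) is non-projective, and exclude \(1_C\). So \(e\) is a non-split epimorphism, and the top row defines a nonzero class \(\delta\in\Ext^1_{\clA}(C,\tau C)\). By Theorem~\ref{thm:tau}, \(\tau C\) is indecomposable.

Finally, suppose \(\tau C\xrightarrow{u}Y\) does not factor through \(m\). Then the pushout sequence \(u\delta\) does not split, so its epimorphism factors through \(e\). The induced morphism of kernels \(Y\xrightarrow{v}\tau C\) satisfies \(vu\delta=\delta\). Since \(\delta\neq0\), the element \(1-vu\) of the local algebra \(\End(\tau C)\) is not invertible. Therefore \(vu\) is invertible and \(u\) is a section.

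\textit{Part 2.} Apply \textit{part 1} in \(\clT^{\op}\).
\end{proof}

\end{document}
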